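\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\eproof}{\mbox{\ }\hfill $\Box$ \par \vskip 10pt}
\newcommand{\R}{{\bf R}}
\newcommand{\Oh}{{\mathcal O}}
\newcommand{\WF}{{\rm WF}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{corol}[Theorem]{Corollary}

\begin{document}

\title[Fixed angle inverse scattering]{Uniqueness in fixed angle inverse scattering by several small bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract} We consider piecewise smooth potentials carried by finitely many well separated bodies in $\R^d$, $d\ge 2$. Under explicit conditions on the two outermost bodies we prove that, for almost every direction, the scattering data of a single incident plane wave determine the potential. No smallness, symmetry or analyticity of the potential is required.
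\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $q\in L^\infty(\R^d)$, $d\ge 2$, be real-valued and compactly supported. For $\lambda>0$ and $\omega\in S^{d-1}$ the equation
$$(-\Delta+q-\lambda^2)\left(e^{i\lambda x\cdot\omega}+\psi^{sc}\right)=0\eqno{(1.1)}$$
has a unique outgoing solution $\psi^{sc}$. The scattering amplitude $a_q$ is defined by
$$\psi^{sc}(R\theta)=R^{-\frac{d-1}{2}}e^{i\lambda R}\left(a_q(\lambda,\theta,\omega)+o(1)\right),\quad R\to\infty.$$
The fixed angle problem asks whether the function $a_q(\cdot,\cdot,\omega)$, for one direction $\omega$, determines $q$. It is a long-standing formally determined problem (see \cite{RS1}).

Uniqueness is known for small potentials and on a generic, non-explicit set \cite{St}, \cite{Ba}. The data also distinguish the zero potential \cite{BLM} and determine the leading singularities of $q$ \cite{Ru}. Rakesh and Salo \cite{RS1}, \cite{RS2} proved that the {\it two} directions $\pm\omega$ determine every $q\in C_0^\infty$. With one direction their method requires the difference of the two potentials to be almost symmetric or horizontally controlled. Related results for other coefficients are given in \cite{MS}, \cite{MPS}. Potentials of fixed sign near the boundary of their support are considered in \cite{HZZZ}, again with two directions.

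Here we obtain global uniqueness from one direction for an explicit class of scatterers made of several separate bodies. Let $c_1,\dots,c_J$, $J\ge 2$, be distinct points of $\R^d$ having a unique farthest pair. After rescaling,
$$|c_1-c_2|=1>|c_i-c_j|\quad\mbox{for}\quad\{i,j\}\neq\{1,2\}.\eqno{(1.2)}$$
Let $K_j$ be the closed ball of centre $c_j$ and radius $r$, and put $K=\bigcup K_j$. Let $\Omega\subset K$ be an open set with $C^\infty$ boundary $\Gamma$ and unit inner normal $\nu$. Write $\Omega_j=\Omega\cap K_j$ and $\Gamma_j=\partial\Omega_j$. For $j\ge 3$ the set $\Omega_j$ may have any shape or be empty. For $j=1,2$ we require that
$$\Omega_j\neq\emptyset\ \mbox{is convex, and $\Gamma_j$ is real analytic with principal curvatures}\ \ge 20.\eqno{(1.3)}$$
For small $r$ the diameter $D$ of $\Omega$ is attained at a unique pair $b_1\in\Gamma_1$, $b_2\in\Gamma_2$ (see Section 4). Let $S_j>0$ be the shape operator of $\Gamma_j$ at $b_j$, acting on $(b_1-b_2)^\perp$. The eigenvalues of $(DS_1-I)(DS_2-I)$ are real and larger than $1$. We write them as $(\mu_l+2+\mu_l^{-1})/4$ with $0<\mu_l<1$, and assume that
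$$\log\mu_1,\dots,\log\mu_{d-1}\quad\mbox{are linearly independent over}\quad{\bf Q}.\eqno{(1.4)}$$
This is automatic if $d=2$, and it holds for almost all $(S_1,S_2)$ in any dimension.

We consider real potentials $q=q^\flat+{\bf 1}_\Omega\,q^\sharp$, where $q^\flat,q^\sharp\in C^\infty(\R^d)$ and ${\rm supp}\,q^\flat\subset K$. We assume that, for some integer $m\ge 0$,
$$\partial_\nu^l q^\sharp=0\quad\mbox{on}\ \Gamma\quad\mbox{for}\ 0\le l<m,\qquad \partial_\nu^m q^\sharp\neq 0\quad\mbox{at every point of}\ \Gamma.\eqno{(1.5)}$$
Thus $q$ jumps across $\Gamma$ if $m=0$, and $q\in C^{m-1}$ if $m\ge 1$.

\begin{Theorem} There is $r_0>0$, depending only on the points $c_j$, with the following property. Let $r\le r_0$ and let $\Omega$ satisfy (1.3) and (1.4). Then there is a set ${\mathcal E}\subset S^{d-1}$ of measure zero, depending only on $\Omega$, such that the following holds for $\omega\notin{\mathcal E}$. If $q$ satisfies (1.5), $\widetilde q$ is any real bounded potential supported in $K$, and
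$$a_q(\lambda,\theta,\omega)=a_{\widetilde q}(\lambda,\theta,\omega)\eqno{(1.6)}$$
for all $\theta\in S^{d-1}$ and all $\lambda$ in some open interval, then $\widetilde q=q$.
\end{Theorem}

Nothing is assumed about $\widetilde q$ except that it is real, bounded and supported in $K$. In particular the shapes of the bodies are determined too. The theorem does not settle the problem for an arbitrary $q\in C_0^\infty$, because the proof needs both the singularity across $\Gamma$ and the gaps between the bodies.

The idea is that waves bouncing between $\Gamma_1$ and $\Gamma_2$ illuminate every body infinitely many times, and so replace the missing incident directions. Each reflection costs exactly $m+2$ powers of the frequency. The reason is that the Dirichlet-to-Neumann operators of two media which agree to finite order on $\Gamma$ differ by an elliptic operator. Its symbol was computed by Vodev \cite{V}, Theorem 3.1, and we rederive it in the form we need. Conormal potentials were studied in inverse scattering in \cite{GU}, and the smoothing of reflected waves in \cite{HUV}, \cite{GW}.

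Since the bodies are transparent, rays branch, and different branches could cancel. We avoid this by following the {\it longest} trajectory with a given number of reflections, which arrives after all stronger waves have passed. The integrals of $q-\widetilde q$ along the last legs of these trajectories vanish. The last legs accumulate on the unstable manifold of the diameter, much as in Ikawa's work \cite{I} on two convex obstacles. Condition (1.4) separates the Taylor coefficients of the X-ray transform there, in the way non-resonance is used for wave invariants in \cite{G}. It follows that the X-ray transform vanishes to infinite order on an analytic family of lines. We conclude by an elementary argument related to Boman's vanishing theorem \cite{Bo}. The analyticity of $\Gamma_1$ and $\Gamma_2$ is needed only for this last step.

Section 2 treats propagation across $\Gamma$, including tangential rays. The integral identities are obtained in Section 3 and the longest trajectories are described in Section 4. The proof is completed in Section 5.

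For smooth potentials, Theorem 1.1 shows that two arbitrarily weak reference particles can replace the second incident wave of \cite{RS1}.

\begin{corol} Let $B\subset\R^d$ be a closed ball and let $N\ge 0$. There is a real, compactly supported potential $q_0$, vanishing near $B$ and of arbitrarily small $C^N$ norm, such that for almost every $\omega$ the map $q\mapsto a_{q_0+q}(\cdot,\cdot,\omega)$ is injective on the real $C^\infty$ functions supported in $B$.
\end{corol}

\section{Propagation across the interface}

Put $\Box=\partial_t^2-\Delta$. Fix $\epsilon>0$ and $\chi\in C_0^\infty(-\epsilon,\epsilon)$ with $\chi(0)=1$. For $0<h\ll 1$ let $u$ solve
$$(\Box+q)u=0,\qquad u=u_0:=e^{i(x\cdot\omega-t)/h}\chi(t-x\cdot\omega)\quad\mbox{for}\quad t\ll 0.\eqno{(2.1)}$$
Then $u\in H^2_{loc}$. Unless stated otherwise, bounds are meant in $L^2_{loc}$. The energy estimate for $u-u_0$ gives $u=\Oh(1)$. Applying $hD_t+1$ to $u$ amounts to replacing $\chi$ by $-ih\chi'$, so
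$$(hD_t+1)^Nu=\Oh(h^N),\quad N\ge 0.\eqno{(2.2)}$$
These facts hold for every bounded, compactly supported potential.

We say that $v=\Oh(h^s)$ microlocally at a point of $T^*\R^{1+d}$ if ${\rm Op}_h(a)v=\Oh(h^s)$ for some $a\in C_0^\infty$ not vanishing there. The remaining points form a closed set $\WF^s(v)$. Let $(\tau,\xi)$ be dual to $(t,x)$, and put $\Sigma=\{\tau=-1,\ |\xi|=1\}$. A {\it ray} is a curve $t\mapsto(t,x_0+(t-t_0)\theta,-1,\theta)$ in $\Sigma$. We use the standard propagation theorem (see \cite{DZ}, Appendix E) in the following form.

\medskip
\noindent{\bf (P)} {\it Let $v=\Oh(1)$, and let $\Box v=\Oh(h^s)$ microlocally along a segment of a ray. Then $\WF^{s+1}(v)$ contains the whole segment or no point of it. The same is true with $\Box+q$ in place of $\Box$ wherever $q$ is smooth.}

\begin{lemma} Let $v$ satisfy (2.2), and let $\Box v=\Oh(h^s)$ near $(t_0,x_0)$. Let $\psi\in C_0^\infty$ equal $1$ near $(t_0,x_0)$, and let $g(\tau,\xi)\in C_0^\infty$ equal $1$ near $\{\tau=-1,|\xi|=1\}$. Then $(1-g(hD))\psi v=\Oh(h^{s+2})$ near $(t_0,x_0)$. If in addition $\WF^{s'}(v)\cap\Sigma$ has no point over $(t_0,x_0)$, then $v=\Oh(h^{\min(s',s+2)})$ near $(t_0,x_0)$.
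\end{lemma}

{\it Proof.} For each $N$ we can write $1-g=g'(|\xi|^2-\tau^2)+g''(\tau+1)^N$, with $g'$, $g''$ bounded together with all their derivatives. The first assertion then follows from (2.2) and pseudolocality. For the second, choose the support of $g$ close enough to $\{\tau=-1,|\xi|=1\}$.
\eproof

Let $\gamma$ be a ray crossing $\R\times\Gamma$ transversally at $(t_0,y)$. Let $\gamma'$ be the ray through the same point whose direction is the mirror image in $T_y\Gamma$. Use normal coordinates in which $x_1$ is the signed distance to $\Gamma$, positive in $\Omega$. With $q_+=q^\flat+q^\sharp$ and $q_-=q^\flat$ we have
$$h^2(\Box+q_\pm)=(hD_{x_1})^2-ih\kappa\,hD_{x_1}-Q+h^2q_\pm,$$
where $\kappa$ is smooth and $Q$ is a differential operator in the tangential variables $(t,x')$. Near the common tangential projection of $\gamma$ and $\gamma'$, the principal symbol of $Q$ equals $\rho^2$ with $\rho$ real and non-zero. We choose the sign so that $\xi_1=\rho$ on $\gamma'$, and work microlocally in this region, modulo $\Oh(h^\infty)$. The Riccati equation
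$$A^2-ih\partial_{x_1}A-ih\kappa A=Q-h^2q_\pm\eqno{(2.3)}$$
is solved by tangential $h$-pseudodifferential operators $A_\pm$ and $B_\pm$ with principal symbols $\rho$ and $-\rho$, respectively. As usual (see \cite{T}), in $\pm x_1\ge 0$ we obtain a decomposition
$$u=u'_\pm+u''_\pm,\qquad (hD_{x_1}-A_\pm)u'_\pm=0,\quad (hD_{x_1}-B_\pm)u''_\pm=0.\eqno{(2.4)}$$
Consider the part of $\gamma'$ lying in $\pm x_1>0$ near $y$. By the energy estimate for (2.4), it is disjoint from $\WF^s(u)$ if and only if the trace of $u'_\pm$ on $x_1=0$ is microlocally $\Oh(h^s)$. In that case the same bound holds uniformly on the nearby slices $x_1={\rm const}$. The ray $\gamma$ and the functions $u''_\pm$ are related in the same way.

The traces of $u$ and $\partial_{x_1}u$ from the two sides agree. Eliminating $u'_-$ gives
$$(B_+-A_-)u''_+-(B_--A_-)u''_-=-(A_+-A_-)u'_+\quad\mbox{on}\quad x_1=0.\eqno{(2.5)}$$
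Both operators on the left are elliptic.

\begin{lemma} On $x_1=0$ we have $A_+-A_-=h^{m+2}E$, where $E$ is elliptic with principal symbol $-i^m(2\rho)^{-m-1}\partial_\nu^mq^\sharp$.
\end{lemma}

{\it Proof.} By (2.3), the operator $C=A_+-A_-$ satisfies
$$A_+C+CA_--ih\partial_{x_1}C-ih\kappa C=-h^2q^\sharp.$$
Hence its symbol has an expansion $\sum_{l\ge 0}h^{l+2}e_l$ with
$$2\rho e_0=-q^\sharp,\qquad 2\rho e_l=i\partial_{x_1}e_{l-1}+\sum_{l'<l}L_{l,l'}e_{l'},\quad l\ge 1.$$
Here the differential operators $L_{l,l'}$ have smooth coefficients and contain no derivative in $x_1$. By (1.5) and induction on $l\le m$,
$$e_l=-i^l(2\rho)^{-l-1}\partial_{x_1}^lq^\sharp+\Oh(x_1^{m-l+1}).$$
It remains to put $x_1=0$.
\eproof

\begin{prop} Let $s\ge 0$ and let $\gamma$ be a segment of a ray. Assume that $u=\Oh(h^s)$ near every point of $\R\times\Gamma$ through which $\gamma$ passes. Let $\gamma^\circ$ be $\gamma$ with its transversal crossings of $\R\times\Gamma$ removed. Then $\WF^{s+m+2}(u)$ contains all of $\gamma^\circ$ or no point of it.
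\end{prop}

{\it Proof.} Suppose that some point of $\gamma^\circ$ is not in $\WF^{s+m+2}(u)$. Let $s\le\sigma\le s+m+1$, and assume that the points of tangency of $\gamma$ with $\R\times\Gamma$ are not in $\WF^\sigma(u)$. This is true for $\sigma=s$. We show that $\gamma^\circ\cap\WF^{\sigma+1}(u)=\emptyset$, which proves the proposition by induction.

Since $\gamma$ is connected and $\gamma^\circ$ is dense in it, it suffices to prove a local statement: near each point of $\gamma$, either all points of $\gamma^\circ$ belong to $\WF^{\sigma+1}(u)$ or none does. Away from $\Gamma$ this is (P). At a transversal crossing it follows from (2.5) and Lemma 2.2, since $u'_+=\Oh(h^s)$.

At a point of tangency $(t_0,y,-1,\theta)$ it will follow from (P) once we show that
$$qu=\Oh(h^\sigma)\quad\mbox{microlocally at}\quad(t_0,y,-1,\theta).\eqno{(2.6)}$$
Choose cutoffs $\psi=1$ near $(t_0,y)$ and $g_1=1$ near $(-1,\theta)$, with supports so small that $v_1=g_1(hD)\psi u=\Oh(h^\sigma)$. The line $\theta+\R\nu(y)$ meets the unit sphere only at $\theta$. So we can choose $g$ as in Lemma 2.1 such that $(1-g_1)g$ vanishes near $\{-1\}\times(\theta+\R\nu(y))$. Write $\psi u=v_1+v_2+v_3$, where
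$$v_2=\left((1-g_1)g\right)(hD)\psi u,\qquad v_3=\left((1-g_1)(1-g)\right)(hD)\psi u.$$
Clearly $qv_1=\Oh(h^\sigma)$. The difference between a frequency of $v_2$ and $(-1,\theta)$ is not conormal to $\R\times\Gamma$ near $(t_0,y)$. Integration by parts in $(t,x')$ therefore shows that $qv_2=\Oh(h^\infty)$ microlocally at our point.

Finally, $v_3=\Oh(h^{s+2})$ near $(t_0,y)$ by Lemma 2.1, and the frequencies of $v_3$ stay away from $(-1,\theta)$. Microlocally at our point we may therefore replace $qv_3$ by $q_hv_3$, where $q_h=(1-g_0(hD_x))q$ and $g_0$ has small support and equals $1$ near $0$. Since $q\in W^{m,\infty}$, we have $\|q_h\|_{L^\infty}=\Oh(h^m)$. So this term is $\Oh(h^{s+m+2})$, and (2.6) follows.
\eproof

Let $\Lambda\subset\Sigma$ be a Lagrangian manifold. We say that $u$ has {\it exact order $s$} at a point of $\Lambda$ if, microlocally there,
$$u=h^sv+\Oh(h^{s+1}).\eqno{(2.7)}$$
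Here $v$ is a semi-classical Lagrangian distribution associated to $\Lambda$, normalized to be $\Oh(1)$ in $L^2$, whose principal symbol is non-zero at the point and solves the transport equation. In particular $\Box v=\Oh(1)$. We can continue $v$ along the rays and apply (P) to $u-h^sv$. This shows that exact order $s$ propagates along any segment on which $qu=\Oh(h^s)$ microlocally, and in particular along any segment which avoids $\R\times\Gamma$.

\begin{prop} Let $\gamma'$ reach $(t_0,y)\in\R\times\Gamma$ transversally from inside $\Omega$, and let $\gamma$ be its mirror ray. Assume that, just before the time $t_0$, $u$ has exact order $s$ on $\gamma'$ and is microlocally $\Oh(h^\infty)$ on $\gamma$. Then, just after the time $t_0$, $u$ has exact order $s+m+2$ on $\gamma$, with respect to the Lagrangian manifold formed by the reflected rays.
\end{prop}

{\it Proof.} By (2.4) and (2.7), the trace of $h^{-s}u'_+$ on $x_1=0$ is, modulo $\Oh(h)$, a Lagrangian distribution with non-zero principal symbol. Moreover $u''_-=\Oh(h^\infty)$. By (2.5) and Lemma 2.2, the trace of $h^{-s-m-2}u''_+$ is obtained from that of $h^{-s}u'_+$ by an elliptic pseudodifferential operator. Solving the equation (2.4) for $u''_+$ gives the result.
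\eproof

\section{The last wave of each order}

Define
$$\phi_0(x)=x\cdot\omega,\qquad \phi_k(x)=\max_{y\in\overline\Omega}\left(\phi_{k-1}(y)+|x-y|\right),\quad k\ge 1.\eqno{(3.1)}$$
These functions are $1$-Lipschitz. Since $\Omega$ is not contained in a line, $\phi_1>\phi_0$ everywhere. By induction,
$$\phi_k>\phi_{k-1}\quad\mbox{on}\quad\R^d.\eqno{(3.2)}$$

\begin{prop} For every $k\ge 1$ we have $u=\Oh(h^{(m+2)k})$ in the region $t>\phi_{k-1}(x)+\epsilon$.
\end{prop}

{\it Proof.} We use induction on $k$ and put $s=(m+2)(k-1)$. Let $\gamma$ be a ray through a point $(t_0,x_0)$ of the region. For $t\ll 0$ we have $u=u_0=\Oh(h^\infty)$ microlocally on $\gamma$. Indeed, either the direction of $\gamma$ is not $\omega$, or $t-x\cdot\omega>\epsilon$ along $\gamma$.

Suppose that $\gamma$ passes through $(t,y)\in\R\times\Gamma$ with $t\le t_0$. If $k\ge 2$, then $t=t_0-|x_0-y|>\phi_{k-2}(y)+\epsilon$ by (3.1). Hence $u=\Oh(h^s)$ near $(t,y)$, and this is also true for $k=1$. By Proposition 2.3, $\gamma^\circ$ is disjoint from $\WF^{s+m+2}(u)$ up to a time slightly larger than $t_0$.

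If $\gamma$ crosses $\R\times\Gamma$ transversally at $(t_0,x_0)$, we apply this to its mirror ray as well. Then all four functions in (2.4) are $\Oh(h^{s+m+2})$ up to $x_1=0$. So in every case $\WF^{s+m+2}(u)\cap\Sigma$ has no point over $(t_0,x_0)$. Since $\Box u=-qu$, repeated use of Lemma 2.1 completes the proof.
\eproof

We call $(y_1,\dots,y_k)\in\overline\Omega^k$ a {\it longest path to} $x=y_{k+1}$ if
$$y_1\cdot\omega+\sum_{l=1}^k|y_{l+1}-y_l|=\phi_k(x).$$
Its initial parts are longest paths too. By (3.2) no vertex can be deleted without shortening the path. Hence $y_{l+1}\neq y_l$, and the directions $\theta_0=\omega$, $\theta_l=(y_{l+1}-y_l)/|y_{l+1}-y_l|$ satisfy $\theta_l\neq\theta_{l-1}$.

The length is a convex function of $y_l$ with gradient $\theta_{l-1}-\theta_l$. Maximality therefore gives
$$(y-y_l)\cdot(\theta_{l-1}-\theta_l)\le 0\quad\mbox{for all}\quad y\in\overline\Omega.\eqno{(3.3)}$$
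Thus $y_l\in\Gamma$, and the path is reflected at $y_l$ transversally from inside $\Omega$, according to the usual law. Also, $y_l$ is the last point of $\overline\Omega$ on the incoming line. So {\it the vertices of a longest path are determined by its incident line} $y_1+\R\omega$. Finally, (3.3) implies
$$y_l-\sigma\theta_l\notin\overline\Omega\quad\mbox{for all}\quad\sigma>0.\eqno{(3.4)}$$

A trajectory with vertices $y_1,\dots,y_k$, $k\ge 2$, and final direction $\theta_k$ will be called {\it admissible} if the following three conditions hold: $(y_1,\dots,y_{k-1})$ is a longest path to $y_k$; the trajectory is reflected at $y_k\in\Gamma$ transversally from inside $\Omega$; and (3.4) holds for $l=k$. For $1\le l\le k$ we denote by $\gamma_l$ the ray through $(\phi_{l-1}(y_l),y_l)$ with direction $\theta_l$.

\begin{lemma} For an admissible trajectory and $1\le l\le k$ we have
$$\phi_{l-1}(y_l+\sigma\theta_l)<\phi_{l-1}(y_l)+\sigma\quad\mbox{for all}\quad\sigma>0.\eqno{(3.5)}$$
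\end{lemma}

{\it Proof.} For $l=1$ this says that $\theta_1\neq\omega$. Let $l\ge 2$, and suppose that equality holds at $z=y_l+\sigma\theta_l$. Choose $y\in\overline\Omega$ with $\phi_{l-1}(z)=\phi_{l-2}(y)+|z-y|$. Since $\phi_{l-1}(y_l)\ge\phi_{l-2}(y)+|y_l-y|$, we get $|z-y|\ge|z-y_l|+|y_l-y|$. So $y_l$ lies on the segment $[y,z]$, and (3.4) forces $y=y_l$. But then $\phi_{l-1}(y_l)=\phi_{l-2}(y_l)$, contrary to (3.2).
\eproof

\begin{prop} Given an admissible trajectory, let $\epsilon$ be small enough. Then $u$ has exact order $(m+2)k$ on the part of $\gamma_k$ beyond $y_k$. The Lagrangian manifold is obtained from $\{\tau=-1,\xi=\omega\}$ by $k$ reflections near $y_1,\dots,y_k$.
\end{prop}

{\it Proof.} By (P), $u=u_0+\Oh(h)$ microlocally on $\Sigma$. So $u$ has exact order $0$ on the ray with direction $\omega$ through $(\phi_0(y_1),y_1)$.

Suppose that $u$ has exact order $(m+2)(l-1)$ on the ray arriving at $(\phi_{l-1}(y_l),y_l)$. By (3.4), the part of $\gamma_l$ before $y_l$ avoids $\R\times\Gamma$. On it $u_0$ is microlocally $\Oh(h^\infty)$. Indeed $\theta_1\neq\omega$, while for $l\ge 2$ we may assume that $\epsilon<\phi_{l-1}(y_l)-\phi_0(y_l)$. By (P), $u$ is microlocally $\Oh(h^\infty)$ there as well.

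Choose $\sigma_0>0$ such that $y_l+\sigma\theta_l\in\Omega$ for $0<\sigma\le\sigma_0$. By Proposition 2.4, $u$ has exact order $(m+2)l$ on this piece of $\gamma_l$. The difference of the two sides of (3.5) is monotone in $\sigma$. Hence, for small $\epsilon$, the part $\sigma\ge\sigma_0$ of $\gamma_l$ lies in the region $t>\phi_{l-1}(x)+\epsilon$. There $qu=\Oh(h^{(m+2)l})$ by Proposition 3.1, so the exact order propagates. If $l<k$, then $\gamma_l$ reaches $y_{l+1}$ at the time $\phi_l(y_{l+1})$, and the induction continues.
\eproof

From now on we assume (1.6), and we take $r$ so small that the balls $K_j$ are disjoint. Let $\widetilde u$ solve (2.1) with the potential $\widetilde q$. By Rellich's lemma and unique continuation, the two scattered waves in (1.1) agree on the connected set $\R^d\setminus K$. By analytic continuation in $\lambda$ they also agree there for large ${\rm Im}\,\lambda$. For such $\lambda$, the integral $\int e^{i\lambda t}(u-u_0)dt$ equals $\psi^{sc}$ multiplied by a scalar factor which does not depend on the potential. Therefore
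$$u=\widetilde u\quad\mbox{outside}\quad\R\times K.\eqno{(3.6)}$$
Fix $j$ and put $f={\bf 1}_{K_j}(q-\widetilde q)$. Our aim is to show that $f=0$. We write $Xf(\ell)$ for the integral of $f$ over an oriented line $\ell$. If a family of lines foliates an open set containing their intersections with $K_j$, then $Xf$ is defined almost everywhere on the family.

\begin{prop} Consider an admissible trajectory whose last line $\ell$ meets $K_j$ only beyond $y_k$. Assume that
$$\phi_{k-1}(y_k)+{\rm dist}(y_k,K_j)>\max_{K_j}\phi_{k-1}.\eqno{(3.7)}$$
Assume also that the last lines of the neighbouring trajectories with incident direction $\omega$ foliate a neighbourhood of $\ell\cap K_j$. Then $Xf=0$ on almost all of these lines near $\ell$.
\end{prop}

{\it Proof.} Put $s=(m+2)k$ and $t_*=\max_{K_j}\phi_{k-1}+\epsilon$. For small $\epsilon$ we have $t>t_*$ on the part of $\gamma_k$ over $K_j$. By (3.6), the function $w={\bf 1}_{K_j}(u-\widetilde u)$ satisfies (2.2) and
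$$(\Box+\widetilde q)w=-fu.\eqno{(3.8)}$$
By Proposition 3.1, the right-hand side is $\Oh(h^s)$ for $t>t_*$.

Suppose that $w=\Oh(h^\sigma)$ for $t>t_*$, with $0\le\sigma\le s$. Then $\Box w=\Oh(h^\sigma)$ there. Every ray leaves the support of $w$ in the future. Hence (P) and Lemma 2.1 give $w=\Oh(h^{\sigma+1})$ for $t>t_*$. Iterating, we get
$$w=\Oh(h^{s+1})\quad\mbox{for}\quad t>t_*.\eqno{(3.9)}$$

Take a thin tube in $\R^{1+d}$ around the part of $\gamma_k$ lying over a neighbourhood of $K_j$. Over this tube the Lagrangian manifold of Proposition 3.3 is the graph of $d(\Phi(x)-t)$, with $|\nabla\Phi|=1$. The functions $h^{-s}e^{-i(\Phi-t)/h}u$ are bounded in $L^2$ on the tube. By (2.7) they converge weakly to a smooth, nowhere vanishing solution $a$ of
$$2\partial_ta+2\nabla\Phi\cdot\nabla a+(\Delta\Phi)a=0.$$
Let $b$ be any smooth solution of this equation supported close to the ray. Then $\Box(e^{-i(\Phi-t)/h}b)=\Oh(1)$. Multiply (3.8) by $h^{-s}e^{-i(\Phi-t)/h}b$, integrate by parts and use (3.9). In the limit $h\to 0$ we obtain $\int fab\,dxdt=0$.

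We have $\partial_t(ab)+{\rm div}(ab\nabla\Phi)=0$. So $ab\,dxdt$ is the product of arc length along the rays and a smooth density on the set of rays. Since $a\neq 0$, this density can be chosen arbitrarily near $\gamma_k$. The proposition follows.
\eproof

\section{Asymptotics of the longest paths}

One of the points $c_1,c_2$ is at distance at least $1/2$ from $c_j$. Exchanging their roles if necessary, we assume that $|c_j-c_1|\ge 1/2$. By (1.2),
$$(c_1-c_i)\cdot(c_1-c_2)>0\quad\mbox{for all}\quad i\neq 1.\eqno{(4.1)}$$
Let $U$ be the open ball of centre $c_j$ and radius $10r$. All smallness conditions on $r$ below depend only on the points $c_i$.

For $i=1,2$ let $G_i(n)$ be the point of $\Gamma_i$ with outer normal $n/|n|$. By (1.3), $G_i$ is analytic and $\|dG_i(n)\|\le(20|n|)^{-1}$. A path $z\to y\to z'$ is reflected at $y\in\Gamma_i$ from inside if and only if
$$y=G_i\left(\frac{y-z}{|y-z|}+\frac{y-z'}{|y-z'|}\right).\eqno{(4.2)}$$
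We use (4.2) in two cases. In the first, $y\in K_i$ and $z,z'\in K_{3-i}$. In the second, $i=1$, $y\in K_1$, $z\in K_2$ and $z'\in U$. For small $r$ both denominators are at least $2/5$, and by (4.1) the argument of $G_i$ has length at least $1$. So the right-hand side of (4.2) has Lipschitz constant at most $1/2$ with respect to the largest of the increments of $y,z,z'$.

Consider two trajectories whose vertices $y_l$, $\widehat y_l$, $l_1\le l\le l_2$, alternate between $\Gamma_1$ and $\Gamma_2$ in the same order. The numbers $\delta_l=|y_l-\widehat y_l|$ satisfy $\delta_l\le\frac12\max(\delta_{l-1},\delta_{l+1})$. Consequently
$$\delta_l\le\max\left(2^{l_1-l}\delta_{l_1},\,2^{l-l_2}\delta_{l_2}\right).\eqno{(4.3)}$$
For small $r$, a pair realizing the diameter has one point on $\Gamma_1$ and one on $\Gamma_2$, and it defines a periodic trajectory. By (4.3) this pair is unique, and every infinite alternating trajectory converges to it.

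\begin{lemma} For each $x\in U$ there is a unique trajectory $\dots\to z_2\to z_1\to x$ with $z_n\in\Gamma_1$ for odd $n$ and $z_n\in\Gamma_2$ for even $n$. Its last lines $\ell(x)$ form an analytic foliation of $U$, and their direction $\theta(x)$ is not constant on any open set. On the $(d-1)$-dimensional family $W=\{\ell(x):x\in U\}$, the map $\ell\mapsto z_1\in\Gamma_1$ is a local diffeomorphism.
\end{lemma}

{\it Proof.} The equations (4.2) form a fixed point problem for a $1/2$-contraction on the set of sequences $K_1\times K_2\times K_1\times\cdots$ with the supremum norm. By the analytic implicit function theorem in the space of bounded sequences, the solution is analytic in $x$. Moreover $\|dz_1(x)\|\le 1/2$.

The equations remain satisfied when $x$ moves along $\ell(x)\cap U$. Hence these segments are the integral curves of the analytic vector field $\theta$. If $\theta$ were constant on an open set, then $z_1(x)$ and $x$ would have the same projection on $\theta^\perp$ there. This contradicts $\|dz_1\|\le 1/2$.

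Finally, the same contraction shows that $z_2,z_3,\dots$, and hence $\ell$, are smooth functions of $z_1$. So the map $\ell\mapsto z_1$ has a smooth left inverse.
\eproof

Let $R_i$ be the symplectic map which reflects an oriented line meeting $\Omega_i$ at its exit point. The map $T=R_1R_2$ fixes the line $\ell_*$ going from $b_1$ to $b_2$. Denote by $p_n$, $p'_n$ the displacements of the successive vertices from $b_1$, $b_2$. The linearized law of reflection reads
$$p'_{n-1}+p'_n=2(I-DS_1)p_n,\qquad p_n+p_{n+1}=2(I-DS_2)p'_n.$$
Hence $p_{n-1}+2p_n+p_{n+1}=4(DS_2-I)(DS_1-I)p_n$. So the eigenvalues of $dT(\ell_*)$ are $\mu_l^{\pm1}$.

By (1.4), $T$ has a formal Birkhoff normal form at $\ell_*$. By the Sternberg--Chen theorem, two $C^\infty$ diffeomorphisms with the same Taylor series at a hyperbolic fixed point are $C^\infty$ conjugate near it (see \cite{KH}, Section 6.6, and \cite{BLW}). Together with Borel's lemma, this gives smooth coordinates $(v,\zeta)\in\R^{d-1}\times\R^{d-1}$ on a small box ${\mathcal N}$ centred at $\ell_*$, in which
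$$T:\ (v_l,\zeta_l)\mapsto\left(\widehat\mu_l(\iota)v_l,\ \widehat\mu_l(\iota)^{-1}\zeta_l\right),\qquad \iota=(v_1\zeta_1,\dots,v_{d-1}\zeta_{d-1}).\eqno{(4.4)}$$
The functions $\widehat\mu_l$ are smooth, $\widehat\mu_l(0)=\mu_l$, and their values on ${\mathcal N}$ lie in a compact subset of $(0,1)$.

We now define the exceptional set. The trajectories with $N$ transversal reflections on $\Gamma$ form a manifold, on which both the first line and the last line are local coordinates. Those whose last line lies in ${\mathcal N}\cap\{\zeta=0\}$ form a submanifold ${\mathcal S}_N$ of dimension $d-1$. Let $\pi_N:{\mathcal S}_N\to S^{d-1}$ be the direction of the first line.

Next put $M_k=\max_{\overline\Omega}\phi_k$. The sequence $M_k-kD$ is non-increasing and bounded below by $b_1\cdot\omega$. By compactness its limit equals
$$M(\omega)=\max_{y_1,y_2,\ldots\in\overline\Omega}\left(y_1\cdot\omega-\sum_{l\ge 1}\left(D-|y_{l+1}-y_l|\right)\right),\eqno{(4.5)}$$
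which is a Lipschitz function on $S^{d-1}$. We let ${\mathcal E}$ be the union of the following sets:

(i) the points where $M$ is not differentiable;

(ii) the critical values of the maps $\pi_N$, $N\ge 1$;

(iii) the images under $\pi_N$ of the sets ${\mathcal S}_N\cap\{v_l=0\}$, $1\le l\le d-1$, $N\ge 1$.

\noindent
We also include the sets (ii) and (iii) obtained by exchanging $\Omega_1$ and $\Omega_2$. By the theorems of Rademacher and Sard, ${\mathcal E}$ has measure zero.

Fix $\omega\notin{\mathcal E}$ and write $M=M(\omega)$. For every maximizing sequence in (4.5), the projection of $y_1$ on $\omega^\perp$ is the gradient of $M$ at $\omega$. The initial parts of such a sequence are longest paths, so they are determined by the incident line. Hence the maximizing sequence is unique. We denote it by $(y_l^*)$. It satisfies
$$\phi_{l-1}(y_l^*)\ge M+(l-1)D.\eqno{(4.6)}$$
Its steps tend to $D$ in length, so it eventually alternates between $\Gamma_1$ and $\Gamma_2$. From now on $k$ is large and has the parity for which $y_k^*\in\Gamma_1$.

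\begin{lemma} Let $y_k\in\Gamma_1$, and let $(y_1,\dots,y_{k-1})$ be a longest path to $y_k$. There is an integer $N$, independent of $k$ and of the path, such that $y_N,\dots,y_k$ alternate between $\Gamma_1$ and $\Gamma_2$. Moreover, $\max_{l\le k/2}|y_l-y_l^*|\to 0$ as $k\to\infty$, uniformly over all such paths.
\end{lemma}

{\it Proof.} Choose $N$ with $M_{N-1}\le M+(N-1)D+r$. By (4.6), $\phi_{k-1}(y_k)\ge M+(k-1)D-2r$. Hence
$$\sum_{l=N}^{k-1}\left(D-|y_{l+1}-y_l|\right)\le 3r.$$
Each of these steps has length at least $1-5r$. By (1.2), it joins $K_1$ and $K_2$ if $r$ is small.

This applies to $(y_l^*)$ as well. So (4.3) gives $|y_n-y_n^*|\to 0$ for $n=[k/2]$. By (4.6), $\phi_{n-1}(y_n)\ge M+(n-1)D-o(1)$. Thus every termwise limit of our paths is a maximizing sequence in (4.5). By uniqueness, $y_l\to y_l^*$ for each fixed $l$. Applying (4.3) on $[N,k]$ once more completes the proof.
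\eproof

\begin{prop} Near each $\ell_0\in W$ there are smooth coordinates $(v,\zeta)$ on the space of lines in which $W=\{v=0\}$, and smooth maps $V_n=(V_{n,1},\dots,V_{n,d-1})$, $n\gg 1$, defined on a fixed neighbourhood of $\zeta(\ell_0)$, such that
$$Xf(V_n(\zeta),\zeta)=0\quad\mbox{for almost all}\ \zeta,\eqno{(4.7)}$$
$$\mu_l^{-n}V_{n,l}\to v_l^*\quad\mbox{in}\ C^\infty\ \mbox{as}\ n\to\infty.\eqno{(4.8)}$$
Here $v_1^*,\dots,v_{d-1}^*$ are non-zero constants.
\end{prop}

{\it Proof.} By (4.3) there is $n_0$ such that the sets $T^{-n}W$, $n\ge n_0$, lie in a compact subset of ${\mathcal N}$. By (4.4) they lie in $\{v=0\}$. We transport the coordinates $(v,\zeta)$ to a neighbourhood of $\ell_0$ by $T^{n_0}$. Since $\dim W=d-1$, we have $W=\{v=0\}$ there.

Enlarge the integer $N$ of Lemma 4.2 so that $y_N^*\in\Gamma_1$ and the line from $y_N^*$ to $y_{N+1}^*$ stays in a compact subset of ${\mathcal N}$ under all iterates of $T$. This line has coordinates $(v^*,0)$, and $v_l^*\neq 0$ for all $l$ by (iii). Consider the lines with direction $\omega$ close to $y_1^*+\R\omega$. By (ii), after $N$ reflections they form a manifold transversal to $\{\zeta=0\}$. It is therefore a graph $v=V(\zeta')$ with $V(0)=v^*$.

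The quantity $\iota$ is invariant under (4.4). So $T^n(V(\zeta'),\zeta')$ has second coordinate $\zeta$ when
$$\zeta'_l=\widehat\mu_l(\iota)^n\zeta_l,\qquad \iota_l=V_l(\zeta')\zeta_l'.$$
As a function of $(\zeta',\zeta)$, the right-hand side of the first equation is exponentially small in $n$, together with each of its derivatives. Hence for large $n$ there is a unique solution $\zeta'=\zeta'_n(\zeta)$, and it tends to $0$ exponentially in $C^\infty$. The first coordinate of the image is $V_{n,l}(\zeta)=\widehat\mu_l(\iota)^nV_l(\zeta'_n)$. Since $\iota$ is exponentially small as well, (4.8) follows. The graph $W_n=\{v=V_n(\zeta)\}$ near $\ell_0$ consists of last lines of trajectories with incident direction $\omega$ and $k=N+2n+2n_0$ reflections.

We claim that these trajectories are admissible. Let $z_1,z_2,\dots$ be the vertices of the infinite trajectory ending with $\ell_0$. Since $W_n\to W$ in $C^\infty$, Lemma 4.1 shows that the last vertex is a coordinate on $W_n$, in a neighbourhood of $\ell_0$ independent of $n$. Let $y_k\in\Gamma_1$ be close to $z_1$, and take a longest path to $y_k$. By Lemma 4.2 its vertices $y_l$ are uniformly close to $y_l^*$ for $l\le k/2$. By (4.3) they are uniformly close to $z_{k+1-l}$ for $l\ge k/2$. So after $N$ reflections its line lies on the graph of $V$, and it stays in ${\mathcal N}$ for the next $n$ iterates of $T$. After reflection at $y_k$ it therefore gives the line of $W_n$ with last vertex $y_k$. Thus every line of $W_n$ near $\ell_0$ comes from a longest path.

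The half-line $y_k-\sigma\theta_k$, $\sigma>0$, misses $\overline\Omega_1$ by convexity. Its direction is within $\Oh(r)$ of that of $c_1-c_j$. So by (4.1), for small $r$, we have $(x-c_1)\cdot(c_1-c_2)\ge -r$ along it. On the balls $K_i$, $i\neq 1$, this quantity is less than $-r$. Hence (3.4) holds for $l=k$, and the claim is proved.

It remains to check the hypotheses of Proposition 3.4. The lines meet $K_j$ only beyond $y_k$. The foliation property passes from $W$ to $W_n$ for large $n$. By (4.6),
$$\phi_{k-1}(y_k)+{\rm dist}(y_k,K_j)\ge M+(k-1)D+\tfrac12-4r.$$
On the other hand, $D\ge 1-2r$ gives
$$\max_{K_j}\phi_{k-1}\le M_{k-2}+1+2r\le M+(k-1)D+5r.$$
So (3.7) holds for $r<1/18$, and Proposition 3.4 yields (4.7).
\eproof

\section{Proof of Theorem 1.1}

We first show that $Xf$ vanishes to infinite order on $W$. As $f$ is only bounded, this has to be understood in the sense of distributions.

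Use the coordinates of Proposition 4.3. Let $\psi(\zeta)$ be a test function with small support, and let $V(\zeta)$ range over a bounded subset of $C^\infty$ which is small in $C^1$. For smooth $p$ supported near $K_j$ we have
$$\left|\int(\partial_v^\alpha Xp)(V(\zeta),\zeta)\,\psi(\zeta)\,d\zeta\right|\le C_\alpha\|p\|_{L^1}\|\psi\|_{C^{|\alpha|}}.\eqno{(5.1)}$$
Indeed, $\partial_v^\alpha Xp$ is an integral along the line of derivatives of $p$ of order at most $|\alpha|$, with smooth weights. The variable $\zeta$ and the arc length are coordinates on the tube swept out by the lines $(V(\zeta),\zeta)$ near $K_j$. So (5.1) follows by integration by parts. By density, the distributions
$$F_\alpha(\zeta)=(\partial_v^\alpha Xf)(0,\zeta)$$
are well defined.

\begin{lemma} We have $F_\alpha=0$ for every multi-index $\alpha$.
\end{lemma}

{\it Proof.} Put $\mu_0=\max_l\mu_l<1$. For smooth $p$, expand $Xp(V_n(\zeta),\zeta)$ by Taylor's formula in $v$, and estimate the integral remainder by (5.1) and (4.8). Let $p\to f$ in $L^1$ and use (4.7). For every integer $L\ge 1$ we get
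$$\sum_{|\alpha|<L}\frac{1}{\alpha!}\left\langle F_\alpha,V_n^\alpha\psi\right\rangle=\Oh(\mu_0^{nL}),\quad n\to\infty.\eqno{(5.2)}$$
By (1.4) the numbers $\mu^\alpha=\prod_l\mu_l^{\alpha_l}$ are distinct, and they tend to $0$ as $|\alpha|\to\infty$. If some $F_\alpha$ is non-zero, choose the one with the largest $\mu^\alpha$, and take $L>|\alpha|$ with $\mu_0^L<\mu^\alpha$. Divide (5.2) by $(\mu^\alpha)^n$ and let $n\to\infty$. By (4.8) we obtain $(v^*)^\alpha\langle F_\alpha,\psi\rangle=0$ for all $\psi$. Since $(v^*)^\alpha\neq 0$, this is a contradiction.
\eproof

Translations act smoothly on the space of lines. Hence, for smooth $p$, the restriction of $X(\partial_x^\beta p)$ to $W$ is obtained from the functions $\partial_v^\alpha Xp|_{v=0}$ by differential operators in $\zeta$. By (5.1) this identity extends to $f$. So Lemma 5.1 gives
$$X(\partial_x^\beta f)=0\quad\mbox{on}\ W,\ \mbox{as a distribution, for all}\ \beta.\eqno{(5.3)}$$

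The field $\theta$ varies by $\Oh(r)$ on $U$. So, for small $r$, the formula $x=\eta+\sigma\theta(\eta)$, with $\eta\in U\cap(c_j+\theta(c_j)^\perp)$, defines analytic coordinates $(\eta,\sigma)$ on the ball $|x-c_j|<5r$. Given a polynomial $P$, define an analytic function $\varrho$ on this ball by $\varrho\,dx=P(\eta)\,d\eta\,d\sigma$. The function
$$\Psi(z)=\int f(x)\varrho(x+z)\,dx$$
is analytic for $|z|<4r$. By (5.3) and a partition of unity in $\eta$, all its derivatives vanish at $z=0$. Hence $\Psi=0$.

Let $\psi\in C_0^\infty(\{|z|<3r\})$. Integrating $\Psi$ against $\psi$, we find that the continuous, compactly supported function $\eta\mapsto X(f*\psi)(\ell(\eta))$ is orthogonal to all polynomials. So it vanishes. In particular,
$$\int\psi(z)\,Xf(\ell(x)-z)\,dz=0\quad\mbox{for every}\quad x\in K_j.$$
Every line parallel to $\ell(x)$ which meets $K_j$ has the form $\ell(x)-z$ with $|z|\le 2r$. Therefore $Xf$ vanishes on almost every line with direction $\theta(x)$. Equivalently, the Fourier transform $\widehat f$ vanishes on the hyperplane $\theta(x)^\perp$.

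By Lemma 4.1 there are infinitely many such hyperplanes, and we conclude as in \cite{SSW}. Each homogeneous term of the Taylor series of the entire function $\widehat f$ vanishes on all of them, and so is zero. Thus $f=0$. Since $j$ was arbitrary, $\widetilde q=q$.
\eproof

{\it Proof of Corollary 1.2.} Take $J=3$, $c_3=(c_1+c_2)/2$ and $r=r_0$. After a translation and a dilation we may assume that $B=K_3$. Let $\Omega_3=\emptyset$. For $i=1,2$ let $\Omega_i=\{Q_i<1\}\subset K_i$ be a small, nearly round ellipsoid centred at $c_i$, where $Q_i$ is a quadratic form in $x-c_i$. We take the axes of the two ellipsoids parallel, with one of them along $c_1-c_2$. Then (1.3) holds, and (1.4) holds for almost every choice of the semi-axes. Put
$$q_0=\delta\sum_{i=1}^2{\bf 1}_{\Omega_i}(1-Q_i)^{N+1}$$
with small $\delta>0$. For every real smooth $q$ supported in $B$, the potential $q_0+q$ satisfies (1.5) with $m=N+1$. So Theorem 1.1 applies.
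\eproof

\end{document}
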